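\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\qi}{{\mathbf i}}
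\newcommand{\qj}{{\mathbf j}}
\newcommand{\qk}{{\mathbf k}}

\title[Descent of sums of two and three squares]{Descent of sums of two and three squares of polynomials from arbitrary number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all real number fields $K$ and integers $r\ge 2$ such that every rational polynomial that is a sum of $r$ squares over $K$ is a sum of squares over $\Q$. For $r=2$ the answer is a parity condition on the Galois action on the embeddings of $K$. For $r\ge3$ the field must be totally real: for every other field $K$ we construct a nonsingular ternary form over $\Q$, of any even degree at least $60[K:\Q]+20$, that is a sum of three squares over $K$ and is not a sum of squares over $\Q$. Laplagne had given an irreducible example in four variables for $K=\Q(\sqrt[3]{2})$.

We also show that the degree of such examples cannot be bounded independently of $K$. Over a cubic field that is not totally real, on the other hand, descent of sums of three squares fails in every degree and number of variables outside Hilbert's cases, and in no other.
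\end{abstract}
\maketitle

\section{Introduction}

A sum of squares (SOS) decomposition is the simplest proof that a real polynomial is non-negative. By a theorem of D. Hilbert \cite{Hilbert}, all non-negative real forms of degree $2d$ in $n$ variables have such a decomposition precisely when $n\le 2$, or $d=1$, or $(n,2d)=(3,4)$. We call these \emph{Hilbert's cases}.

In practice SOS decompositions are found by semidefinite programming, and the numerical output becomes a proof only after it has been made exact \cite{parrilo}. In this context B. Sturmfels asked whether a rational polynomial with a real SOS decomposition always has a rational one. C. Hillar \cite{hillar} proved that it does if the decomposition is defined over a totally real number field. C. Scheiderer \cite{scheiderer} showed that in general it does not, using norms of linear forms, and this construction was extended by J. Capco and C. Scheiderer \cite{capco}. In \cite[Section 5]{scheiderer} it was asked whether sums of squares descend from fields of odd degree, and whether a counterexample can be irreducible over $\C$, strictly positive, or nonsingular.

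S. Laplagne \cite{laplagne} found that for fields of odd degree the answer depends on the number of squares. A rational polynomial that is a sum of two squares over such a field is a sum of two squares over $\Q$. However, there is an absolutely irreducible sextic in four variables that is a sum of three squares over $\Q(\sqrt[3]{2})$ and has no rational SOS decomposition. A quartic example in four variables was then found by Capco, Laplagne and Scheiderer (see \cite[Section 3.1]{laplagne2}). From it Laplagne \cite{laplagne2} obtained a nonsingular quartic example in eight variables, given as a sum of eight squares. These three examples all concern the field $\Q(\sqrt[3]{2})$.

In this paper we treat all number fields at once. We prove that three squares already suffice to make descent fail for \emph{every} number field $K$ not covered by Hillar's theorem. The form can be taken nonsingular, and it has three variables, which is the least possible number when $K$ has a real embedding. Moreover we determine all the number fields over which this form is a sum of squares. For two squares we give a necessary and sufficient condition for descent, which covers both the fields of odd degree and the totally real fields. No proof depends on a computer calculation.

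The method of \cite[Section 5]{laplagne} is to solve the equations which say that $p_1^2+p_2^2+p_3^2$ is rational. For a cubic field there are two equations, and they are linear in two of the unknowns. To deal with a field of any degree, we regard $(p_1,p_2,p_3)$ as a pure quaternion and obtain it by conjugation from a rational section of a quadratic bundle on the plane. The bundle comes from the non-free projective module of M. Ojanguren and R. Sridharan \cite{OS}; for the quadratic spaces attached to such modules see \cite{parimala, KO}. To exclude rational decompositions we use real points and their Galois conjugates, as in \cite{scheiderer, laplagne}. We also use a linear functional of the kind introduced by G. Blekherman \cite{blekherman}, built from the Euler--Jacobi formula and products of linear forms in the manner of A. Khovanskii \cite{khovanskii}.

Our results are the following: the criterion for descent of sums of two squares (Theorem \ref{thm:two}); the nonsingular ternary sums of three squares over an arbitrary number field (Theorem \ref{thm:three}, the main theorem); a proof that descent from fields of odd degree holds exactly in Hilbert's cases (Theorem \ref{thm:cubic}); and lower bounds showing that the degree of the examples has to grow with the field (Theorem \ref{thm:lower}). For fields of odd prime degree $m$ that are not totally real, the least degree of a nonsingular ternary example with three squares lies between $\sqrt m$ and $60m+20$. We do not determine its exact order.

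\section{Preliminaries and notation}

\subsection{Sums of squares over number fields}
Let $\bar\Q\subset\C$ be the field of algebraic numbers and $\Gamma=\Gal(\bar\Q/\Q)$. A \emph{complex conjugation} is any element of $\Gamma$ conjugate to the usual one. For a number field $K$ we write $\Omega_K$ for the set of embeddings $K\to\bar\Q$, on which $\Gamma$ acts transitively. The field $K$ is \emph{real} if it has a real embedding. An extension $L'/L$ of number fields is \emph{totally real} if every embedding of $L'$ that is real on $L$ is real.

A polynomial is \emph{$L$-SOS} if it is a sum of squares of polynomials with coefficients in $L$. If $L$ is real, the summands in a decomposition of a form of degree $2d$ are forms of degree $d$. If $L$ is not real, then $-1$ is a sum of squares in $L$ and every polynomial over $L$ is $L$-SOS. The next result is \cite[Theorem 1.2]{scheiderer}; the case $L=\Q$ is Hillar's theorem.

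\begin{theorem}\label{thm:hillar}
Let $L'/L$ be a totally real extension of number fields. A polynomial over $L$ that is $L'$-SOS is $L$-SOS.
\end{theorem}

Let $v$ be a vector of linearly independent rational forms of degree $d$. A \emph{Gram matrix} of $f$ is a symmetric matrix $Q$ with $f=v^tQv$. A real SOS decomposition with summands in the span of $v$ gives a positive semidefinite Gram matrix, whose range corresponds to the span of the summands. If $f$ has a rational positive semidefinite Gram matrix, it is $\Q$-SOS.

\subsection{Vector bundles on the plane}
We write $\cF|_P$ for the fibre of a sheaf $\cF$ on $\PP^2$ at a point $P$, and $\cF^*$ for its dual. We use Bertini's theorem in the following form.

\begin{lemma}\label{lem:bertini}
Let $\cF$ be a vector bundle on $\PP^2_\C$ generated by a space $V$ of global sections, and let $Z$ be a locally closed subvariety of codimension $c$ in the total space of $\cF$. Let $s\in V$ be general. If $c\ge3$, then $s^{-1}(Z)$ is empty. If $Z$ is smooth, then the scheme $s^{-1}(Z)$ is empty or smooth of codimension $c$.
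\end{lemma}

\begin{proof}
The evaluation map from $\PP^2\times V$ to the total space is smooth. Project the preimage of $Z$ to $V$, and use a dimension count or generic smoothness.
\end{proof}

Suppose that the determinant of a map between two bundles of the same rank is a nonsingular form, with zero set $D$. The map has corank one along $D$, since at a point of higher corank the determinant would vanish to order two. It is therefore locally a diagonal matrix with entries $1,\dots,1$ and a local equation of $D$, and its cokernel is a line bundle on $D$.

\section{Facial reduction by substitution}

Facial reduction restricts the polynomials that can occur in an SOS decomposition; see \cite[Section 3]{laplagne}. We describe two substitutions for which the restriction is so strong that every decomposition of the new form comes from a decomposition of the original data.

\subsection{Real zeros of high multiplicity}
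The first substitution removes a variable. We need it only for sums of two squares.

\begin{lemma}\label{lem:monoid}
Let $f\in\Q[x_1,\dots,x_n]$ be a form of degree $2d$, with $n\ge4$. Put
\[
A=\prod_{t=0}^{2d}(x_1-tx_3),\qquad B=\prod_{t=1}^{2d}(x_2-tx_3).
\]
If $\tilde f=f(Bx_1,\dots,Bx_{n-1},A)\in\Q[x_1,\dots,x_{n-1}]$ is $\Q$-SOS, then so is $f$.
\end{lemma}

\begin{proof}
Let $\tilde f=\sum \tilde g_\nu^2$. The ideal $J=(A,B)$ is a complete intersection, and it agrees locally with each of its minimal primes $\mathfrak p=(x_1-tx_3,\,x_2-t'x_3)$. Powers of a complete intersection are unmixed, so $J^d=\bigcap\mathfrak p^d$. We have $\tilde f\in\mathfrak p^{2d}$, and the terms of lowest order along $\mathfrak p$ in a sum of real squares cannot cancel. Hence $\tilde g_\nu\in\mathfrak p^d$ for all $\mathfrak p$, that is, $\tilde g_\nu\in J^d$.

As $\deg \tilde g_\nu=d(2d+1)$, we get $\tilde g_\nu=\sum_{j=0}^d c_{\nu j}A^{d-j}B^j$ with forms $c_{\nu j}$ of degree $j$. Put $g_\nu=\sum_j c_{\nu j}x_n^{d-j}$. The form $f-\sum g_\nu^2$ has degree $2d$ and vanishes for $x_n=A/B$. By Gauss's lemma it is divisible by $Bx_n-A$, which has degree $2d+1$. So it is zero.
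\end{proof}

\subsection{A face without real zeros}\label{sub:face}
The second substitution turns a symmetric $3\times3$ matrix of ternary forms into a single ternary form. Fix integers $0\le k_1\le k_2\le k_3\le k_1+1$ and put
\[
d=k_1+k_2+k_3+3,\qquad a=d-k_1,\quad b=d-k_2,\quad c=d-k_3,\qquad k=k_3.
\]
Then $a+b+c=2d+3$ and $a,b\ge k+3$. Define forms of degrees $a,b,c$ by
\begin{equation}\label{eq:A}
A_1=\prod_{t=0}^{a-1}(x-tz),\quad A_2=\prod_{t=0}^{b-1}(y-tz),\quad
A_3=\prod_{t=k}^{k+c-1}\bigl(x+y-(t+\tfrac12)z\bigr).
\end{equation}
The common zeros of $A_1$ and $A_2$ in $\PP^2_\C$ form the grid $G$ of points $(i,j,1)$ with integers $0\le i<a$, $0\le j<b$. The form $A_3$ vanishes at none of them.

\begin{prop}\label{prop:matrix}
Let $\Phi$ be a symmetric $3\times3$ matrix whose entry $\Phi_{ij}\in\Q[x,y,z]$ is a form of degree $k_i+k_j$, and let $L$ be a real number field. If $f=\sum_{i,j}\Phi_{ij}A_iA_j$ is $L$-SOS, then $\Phi=\sum_\nu\lambda_\nu\lambda_\nu^t$, where each $\lambda_\nu$ is a column of forms over $L$ of degrees $k_1,k_2,k_3$.
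\end{prop}

\begin{proof}
Let $R=\R[x,y,z]$ and $I=(A_1,A_2,A_3)\subset R$. Define a functional on $R_{2d}$ by
\[
\ell(F)=\sum_{(i,j,1)\in G}\omega_{ij}F(i,j,1),\qquad
\omega_{ij}=\epsilon\,\frac{(-1)^{i+j}\binom{a-1}{i}\binom{b-1}{j}}{A_3(i,j,1)},
\]
where the sign $\epsilon$ is chosen below. Clearly $\ell$ vanishes on multiples of $A_1$ and of $A_2$. If $F=A_3h$, then $\deg h=a+b-3$, and up to sign $\ell(F)$ is the finite difference of $h(x,y,1)$ of order $a-1$ in $x$ and $b-1$ in $y$, which is zero. So $\ell(I_{2d})=0$. Also $\ell\neq0$: since $2d\ge a+b-2$, some form of degree $2d$ vanishes at all points of $G$ but one.

We claim that $\ell(g^2)\ge0$ for all $g\in R_d$. The sign of $\omega_{ij}$ depends only on $s=i+j$, which ranges from $0$ to $a+b-2=c+2k+1$. It is constant for $k\le s\le k+c$ and alternates outside this interval. Choose $\epsilon$ so that it is positive on the interval. The negative weights then lie on the diagonals $s=k-1,k-3,\dots$, which have $k,k-2,\dots$ points, and on the diagonals $s=k+c+1,k+c+3,\dots$, which have $k+1,k-1,\dots$ points. Thus the nondegenerate diagonal quadratic form on $\R^G$ with coefficients $\omega_{ij}$ has exactly $\binom{k+2}{2}$ negative coefficients.

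Let $T\subset\R^G$ be the image of $A_3R_k$ under evaluation. Since $k<\min(a,b)$, we have $\dim T=\binom{k+2}{2}$. Since $\ell(I_{2d})=0$, the space $T$ is orthogonal to the image of $R_d$, and in particular to itself. If $\ell(g^2)<0$, then $T$ and $g$ would span a negative semidefinite subspace of dimension $\binom{k+2}{2}+1$. This is impossible, and the claim follows.

The ring $R/I$ is an Artinian complete intersection, so it is Gorenstein with socle in degree $a+b+c-3=2d$ \cite[Theorem CB8]{EGH}. This means that $(g,h)\mapsto\ell(gh)$ is nondegenerate on $R_d/I_d$. By the claim it is positive definite.

Now embed $L$ in $\R$ and let $f=\sum g_\nu^2$ over $L$. From $\ell(f)=0$ we get $g_\nu\in I_d$. Hence $g_\nu=\sum_i\lambda_{\nu i}A_i$ with $\deg\lambda_{\nu i}=k_i$, and by linear algebra we can take the $\lambda_{\nu i}$ over $L$. The symmetric matrix $\Psi=\Phi-\sum\lambda_\nu\lambda_\nu^t$ satisfies $\sum\Psi_{ij}A_iA_j=0$. Because the $A_i$ form a regular sequence, $I^2/I^3$ is free over $R/I$ on the products $A_iA_j$, $i\le j$ \cite[Theorem 16.2]{matsumura}. So $\Psi_{ij}\in I$. But $\deg\Psi_{ij}\le 2k_1+2<c\le b\le a$, and therefore $\Psi=0$.
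\end{proof}

\section{Sums of two squares over a real number field}\label{sec:two}

We call an element of $\Gamma$ \emph{odd} if it can be written as a product of an odd number of complex conjugations. An odd element sends $\sqrt{-1}$ to $-\sqrt{-1}$, and its odd powers are odd.

\begin{theorem}\label{thm:two}
For a real number field $K$ the following are equivalent.
\begin{enumerate}
\item[(a)] Every rational polynomial that is a sum of two squares over $K$ is $\Q$-SOS.
\item[(b)] Every rational ternary form that is a sum of two squares over $K$ is $\Q$-SOS.
\item[(c)] Every odd element of $\Gamma$ has a cycle of odd length on $\Omega_K$.
\end{enumerate}
\end{theorem}

For the proof we first decide which norm forms are $\Q$-SOS. Let $L$ be a number field with basis $\beta_1,\dots,\beta_n$. The linear forms $l_u=\sum_i u(\beta_i)x_i$, $u\in\Omega_L$, are linearly independent, and the \emph{norm form} of $L$ is $N_L=\prod_u l_u\in\Q[x_1,\dots,x_n]$. Given a partition $\Omega_L=X_+\cup X_-$, put $g_\pm=\prod_{u\in X_\pm}l_u$. Then
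\begin{equation}\label{eq:norm}
N_L=p_1^2+p_2^2,\qquad p_1=\frac{g_++g_-}{2},\quad p_2=\frac{g_+-g_-}{2\sqrt{-1}}.
\end{equation}
The graph in the next proof also underlies the sufficient conditions for ternary norms in \cite[Section 2]{scheiderer} and \cite[Section 2]{capco}.

\begin{lemma}\label{lem:norm}
The form $N_L$ is $\Q$-SOS if and only if no odd element of $\Gamma$ has a fixed point on $\Omega_L$.
\end{lemma}

\begin{proof}
Consider the graph on $\Omega_L$, possibly with loops, in which $u$ is joined to $\kappa u$ for every complex conjugation $\kappa$. The stated condition says that there is no closed walk of odd length, that is, that the graph is bipartite.

If $X_+,X_-$ is a bipartition, every complex conjugation exchanges $g_+$ and $g_-$, and so fixes $p_1$ and $p_2$ in \eqref{eq:norm}. Their coefficients generate a totally real field, and $N_L$ is $\Q$-SOS by Theorem \ref{thm:hillar}.

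Conversely, let $N_L=\sum g_\nu^2$ with nonzero rational forms $g_\nu$ of degree $n/2$. No $l_u$ is real, since otherwise $N_L$ would change sign. So each complex conjugation $\kappa$ divides $\Omega_L$ into $n/2$ pairs. When $\kappa$ is the usual conjugation, the subspace $l_u=l_{\kappa u}=0$ is defined over $\R$ and $g_1$ vanishes at its real points. Thus $g_1\in(l_u,l_{\kappa u})$ for all $u$. Applying $\Gamma$, we get the same for every $\kappa$. Write $g_1$ as a polynomial in the $l_u$ and pick one of its monomials. It has degree $n/2$ and, for each $\kappa$, it involves a variable from each of the $n/2$ pairs. Hence it involves exactly one end of every edge, and the graph is bipartite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Clearly (a) implies (b).

Assume (c), and let $f=p_1^2+p_2^2\ne0$ be rational, with $p_1,p_2$ over $K$. Fix a monomial order and write $f=c\prod f_j^{e_j}$, with distinct monic polynomials $f_j$ that are irreducible over $\Q$. We have $c>0$ because $K$ is real. It suffices to show that $f_j$ is $\Q$-SOS when $e_j$ is odd. Let $h$ be a monic irreducible factor of $f_j$ over $\bar\Q$ and let $L$ be the field generated by its coefficients. Then $f_j=\prod_{u\in\Omega_L}u(h)$, with distinct factors, so $f_j$ is obtained by substituting rational polynomials in $N_L$.

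Suppose that an odd element $\gamma$ fixes some $u\in\Omega_L$. By (c), after replacing $\gamma$ by an odd power, it also fixes some $\sigma\in\Omega_K$. Then $\gamma$ fixes $u(h)$ and exchanges the two factors $\sigma(p_1)\pm\sqrt{-1}\,\sigma(p_2)$ of $f$. So $u(h)$ has the same multiplicity in both factors, and $e_j$ is even, a contradiction. By Lemma \ref{lem:norm}, $N_L$ and hence $f_j$ are $\Q$-SOS. This proves (a).

Finally assume that (c) fails, so that some odd $\gamma$ has only cycles of even length on $\Omega_K$. The group $\Gamma$ acts on the finite set of maps $\varepsilon\colon\Omega_K\to\{\pm\sqrt{-1}\}$ by $(\delta\varepsilon)(\sigma)=\delta(\varepsilon(\delta^{-1}\sigma))$. Choose $\varepsilon_0$ with alternating values along each cycle of $\gamma$. Then $\gamma\varepsilon_0=\varepsilon_0$. Let $L$ be the fixed field of the stabilizer of $\varepsilon_0$, and identify $\Omega_L$ with the orbit of $\varepsilon_0$. By Lemma \ref{lem:norm}, $N_L$ is not $\Q$-SOS.

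Regard $K$ as a subfield of $\bar\Q$ through an embedding $\sigma_0$, and let $X_\pm$ be the set of $\varepsilon\in\Omega_L$ with $\varepsilon(\sigma_0)=\pm\sqrt{-1}$. An element of $\Gal(\bar\Q/K)$ preserves $X_+$ and $X_-$ if it fixes $\sqrt{-1}$, and exchanges them otherwise. So \eqref{eq:norm} expresses $N_L$ as a sum of two squares over $K$. Repeated use of Lemma \ref{lem:monoid} gives a ternary form that is still a sum of two squares over $K$ and is not $\Q$-SOS. Thus (b) fails.
\end{proof}

\begin{example}
Condition (c) holds if $[K:\Q]$ is odd; in that case \cite[Theorem 4.1]{laplagne} shows in addition that two rational squares suffice. It also holds if $K$ is totally real. It holds for $K=\Q(\sqrt[4]{2})$, which is of neither type: the complex conjugations act on the roots of $Z^4-2$ as two disjoint transpositions, and an odd element acts as one of the two.

Condition (c) fails if $K$ has even degree $m$, is not totally real, and has Galois group $S_m$. If complex conjugation is an odd permutation, its conjugates generate $S_m$, and an $m$-cycle is a product of an odd number of them. Otherwise $m\ge6$, because $K$ is real, and the conjugates generate the alternating group. This group has no subgroup of index two, so each of its elements is induced by an odd element of $\Gamma$, including those of cycle type $(2,m-2)$.
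\end{example}

\section{Sums of three squares over an arbitrary number field}\label{sec:three}

Throughout this section $K$ is a number field of degree $m$. We start from a quadratic bundle $W$ of rank three on $\PP^2_\Q$ that has no global sections. We then construct a subsheaf $M\subset W$, defined over $\Q$, on which the quadratic form becomes a sum of three squares of linear functionals over $K$. Seen on $W$, a functional on $M$ can have poles along $m$ curves, one for each embedding of $K$. In a real SOS decomposition, the curves of the non-real embeddings turn out to have too many real points for a pole to occur. Proposition \ref{prop:matrix} then transfers this obstruction to a ternary form.

\subsection{A quadratic bundle without sections}
Let $\HH$ be the algebra of Hamilton quaternions over $\Q$, with basis $1,\qi,\qj,\qk$, and fix an isomorphism $\HH\otimes\bar\Q\cong M_2(\bar\Q)$. Put $\cH=\HH\otimes\cO$, $\xi=x+z\qi$ and $\eta=y+z\qj$, and consider the map
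\[
\cH(-2)\longrightarrow\cH(-1)\oplus\cH(-1),\qquad h\longmapsto(\xi h,\eta h).
\]
It is injective on the fibre at every complex point. Indeed, if $\xi h=\eta h=0$ with $h\neq0$, then $0=(\xi\eta-\eta\xi)h=2z^2\qk h$, so $z=0$, and then $x=y=0$. The cokernel $\cE$ is therefore a vector bundle on $\PP^2_\Q$, with a right action of $\HH$. Let $W$ be the bundle of $\HH$-linear endomorphisms of $\cE$ of trace zero.

Over $\C$ we can treat the two columns of $h$ separately. This gives $\cE_\C=E\oplus E$, where $E$ is the bundle of rank two defined by
\begin{equation}\label{eq:E}
0\longrightarrow\cO(-2)^2\xrightarrow{\ (\xi,\eta)\ }\cO(-1)^2\oplus\cO(-1)^2\longrightarrow E\longrightarrow0,
\end{equation}
and $W_\C$ is the bundle of traceless endomorphisms of $E$. The determinant on $E$ is a nondegenerate quadratic form on $W$. It is defined over $\Q$, since $w^2=-\det w$. We use its bilinear form $\langle w,w'\rangle=-\frac12\tr_E(ww')$ to identify $W$ with $W^*$.

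\begin{lemma}\label{lem:W}
Over $\C$ we have $\det E\cong\cO$, $\chi(E)=0$, $\det W\cong\cO$ and $\bigwedge^2W\cong W$. The bundle $W(2)$ is globally generated, and $H^0(W)=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:E}, $\det E\cong\cO$, all cohomology groups of $E$ vanish, and $E(1)$ is globally generated. Hence $W\cong S^2E$ has trivial determinant, $\bigwedge^2W\cong W^*\cong W$, and $W(2)\cong S^2(E(1))$ is globally generated. A bundle of rank two with trivial determinant and no sections is stable, and a stable bundle has only scalar endomorphisms \cite[Chapter II, \S1.2]{OSS}. So $H^0(W)=0$.
\end{proof}

\subsection{Conjugate curves with many real points}
A complex section $q$ of $\cE(5)$ is a pair of sections of $E(5)$, that is, a map $q\colon\cO(-5)^2\to E$. Its determinant is a form of degree $10$. It vanishes exactly where the map $\cH(-5)\to\cE$, $h\mapsto qh$, is not invertible. For $q\in H^0(\cE(5))\otimes K$ and $\sigma\in\Omega_K$, let $q_\sigma$ be the corresponding complex section and let $C_\sigma$ be the curve $\det q_\sigma=0$. Then $\gamma(C_\sigma)=C_{\gamma\sigma}$ for $\gamma\in\Gamma$.

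\begin{lemma}\label{lem:q}
There is $q\in H^0(\cE(5))\otimes K$ with the following properties.
\begin{enumerate}
\item[(a)] The forms $\det q_\sigma$ are nonsingular. Any two of the curves $C_\sigma$ meet transversally, and no three have a common point.
\item[(b)] At each point $P\in C_\sigma\cap C_\tau$, $\sigma\ne\tau$, the images of $q_\sigma$ and $q_\tau$ are distinct lines in $E|_P$.
\item[(c)] If $\sigma$ is not real, then $C_\sigma$ contains at least $64$ points of $\PP^2(\R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $V=H^0(\cE(5))\otimes K$ as a vector space over $\Q$. Then $V\otimes_\Q\C$ is the space of all tuples $(q_\sigma)$ of maps $\cO(-5)^2\to E$. These are the sections of a globally generated bundle whose fibres are $m$-tuples of $2\times2$ matrices. For distinct $\sigma,\tau,\rho$, the three loci
\[
q_\sigma=0,\qquad \rank\,(q_\sigma\mid q_\tau)\le1,\qquad \det q_\sigma=\det q_\tau=\det q_\rho=0
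\]
have codimension at least $3$. Away from the loci of the first kind, the schemes $\det q_\sigma=0$ and $\det q_\sigma=\det q_\tau=0$ are smooth. By Lemma \ref{lem:bertini}, (a) and (b) hold on a nonempty Zariski open subset of $V\otimes\C$.

In $V\otimes\R$ we can prescribe $q_\sigma$ freely for one member $\sigma$ of each pair of conjugate non-real embeddings. The other member gives the conjugate curve, which has the same real points. Let $\iota\colon\cO(-1)^2\to E$ be induced by the first summand in \eqref{eq:E}. Its cokernel is that of $\eta$, so $\det\iota$ vanishes only where $\det\eta=y^2+z^2$ does. Choose quartics $B_1,\dots,B_4$ with $B_1B_2=\prod_{t=1}^8(x-tz)$ and $B_3B_4=\prod_{t=1}^8(y-tz)$, and take
\[
q_\sigma=\iota\circ\begin{pmatrix}B_1&-B_3\\ \sqrt{-1}\,B_4&B_2\end{pmatrix},\qquad
\det q_\sigma=(B_1B_2+\sqrt{-1}\,B_3B_4)\det\iota .
\]
The map $\R^2\to\C$, $(x,y)\mapsto\det q_\sigma(x,y,1)$, vanishes on $\{1,\dots,8\}^2$ and has invertible real differential there. These $64$ zeros persist under small perturbations of $q_\sigma$. So (c) holds on a nonempty Euclidean open subset of $V\otimes\R$. Removing a proper algebraic subset leaves a nonempty open set, and this contains a point of $V$.
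\end{proof}

\subsection{The bundle $M$}
Fix $q$ as in Lemma \ref{lem:q}. Let $M\subset W$ be the subsheaf of those endomorphisms that preserve the subsheaf $q_\sigma\cH(-5)$ of $\cE$ for every $\sigma\in\Omega_K$. Equivalently, they preserve the image sheaf of each $q_\sigma$ in $E$. The definition is invariant under $\Gamma$, so $M$ is defined over $\Q$.

We describe $M$ near a complex point $P$. Suppose first that $P\in C_\sigma\cap C_\tau$, and let $u,v$ be local equations of the two curves. Let $e_1$ be a column of $q_\sigma$ and $e_2$ a column of $q_\tau$, both nonzero at $P$. By Lemma \ref{lem:q}(b) they form a local frame of $E$. The image of $q_\sigma$ is generated by $e_1,ue_2$, and that of $q_\tau$ by $ve_1,e_2$. If $P$ lies only on $C_\sigma$, we choose $e_1$ and $u$ in the same way, complete the frame arbitrarily and put $v=1$. If $P$ lies on no curve, we put $u=v=1$. In all cases we have, near $P$,
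\begin{equation}\label{eq:local}
M=\left\{\begin{pmatrix}t_1&vt_2\\ ut_3&-t_1\end{pmatrix}\right\}\ \subset\ W\ \subset\
M^*=\left\{\begin{pmatrix}t_1&t_2/u\\ t_3/v&-t_1\end{pmatrix}\right\},\qquad t_i\in\cO.
\end{equation}
In particular $M$ is a vector bundle of rank three, with $\det M\cong\cO(-10m)$.

\begin{lemma}\label{lem:M}
Over $\C$ the following hold.
\begin{enumerate}
\item[(a)] $M^*/W=\bigoplus_{\sigma}\cN_\sigma$, where $\cN_\sigma$ is a line bundle of degree $54$ on $C_\sigma$.
\item[(b)] $M(k)$ is globally generated for $k\ge10m+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:local}, $M^*/W$ is the direct sum of the sheaves $\cN_\sigma=(M^*\cap W(C_\sigma))/W$. Let $J\subset E|_{C_\sigma}$ be the image of $q_\sigma$, the line bundle spanned locally by $e_1$, and let $J'=E|_{C_\sigma}/J=\coker q_\sigma$. Inside $W(C_\sigma)/W\cong W(10)|_{C_\sigma}$, the sheaf $\cN_\sigma$ consists of the endomorphisms that kill $J$ and take values in $J$. Thus $\cN_\sigma\cong J\otimes J'^{-1}\otimes\cO(10)$.

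We have $\chi(J')=\chi(E)-2\chi(\cO(-5))=-12$, and $C_\sigma$ has genus $36$. By the Riemann--Roch theorem, $\deg J'=23$. Since $\det E$ is trivial, $\deg J=-23$. Hence $\deg\cN_\sigma=-23-23+100=54$.

(b) Let $W_\sigma$ be the sheaf of all $q_\sigma p\,q_\sigma^{-1}$, where $p$ is a traceless $2\times2$ matrix over $\cO$. It is isomorphic to $\cO^3$. It agrees with $W$ outside $C_\sigma$, and in the frame above it consists of the matrices $\left(\begin{smallmatrix}t_1&t_2/u\\ ut_3&-t_1\end{smallmatrix}\right)$. So $M^*=W+\sum_\sigma W_\sigma$ is a quotient of $W\oplus\cO^{3m}$. By Lemma \ref{lem:W}, $\bigwedge^2M^*$ is then a quotient of a direct sum of copies of $W$ and $\cO$, and its twist by $\cO(2)$ is globally generated. Finally $\bigwedge^2M^*\cong M\otimes\det M^*\cong M(10m)$.
\end{proof}

\subsection{The ternary form}
Let $d\ge30m+10$ and write $d-3=k_1+k_2+k_3$ with $k_1\le k_2\le k_3\le k_1+1$. Then $k_1\ge10m+2$ and $k_3\ge10m+3$. Let $A_1,A_2,A_3$ be the forms \eqref{eq:A}. A triple of sections $s_i\in H^0(M(k_i))$ defines a map
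\[
s\colon\cF=\cO(-k_1)\oplus\cO(-k_2)\oplus\cO(-k_3)\longrightarrow M,
\]
whose determinant is a form $\Delta$ of degree $d-3-10m$. We put
\begin{equation}\label{eq:f}
w=A_1s_1+A_2s_2+A_3s_3\in H^0(M(d)),\qquad f=\det w=\sum_{i,j}\langle s_i,s_j\rangle A_iA_j .
\end{equation}

\begin{lemma}\label{lem:s}
The $s_i$ can be chosen over $\Q$ so that $f$ and $\Delta$ are nonsingular and the curve $D=\{\Delta=0\}$ has a real point.
\end{lemma}

\begin{proof}
The bundles $M(k_i)$ are globally generated. The hypersurface of singular $3\times3$ matrices is smooth outside the matrices of rank at most one, which have codimension $4$. So $\Delta$ is nonsingular for general $s$, by Lemma \ref{lem:bertini}.

Since the $A_i$ have no common zero, the sections $\sum A_is_i$ generate $M(d)$ as $s$ varies. By \eqref{eq:local}, the hypersurface $\det=0$ in the total space of $M(d)$ has local equation $t_1^2+uvt_2t_3=0$. At a singular point, $t_1=0$ and the reduced hypersurface $uvt_2t_3=0$ is singular. Such points have codimension at least $3$ in the total space. So $f$ is also nonsingular for general $s$.

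Finally, choose real sections $s_1,s_2,s_3'$ of $M(k_1),M(k_2),M(k_3-1)$ that are independent at $(0:0:1)$, and put $s_3=xs_3'$. For this triple $\Delta$ takes both signs on $\R^3$. The same is true for all nearby real triples, so their curves $D$ have real points. Among them there is a rational triple satisfying the two preceding conditions.
\end{proof}

\begin{theorem}\label{thm:three}
Let $K$ be a number field of degree $m$ and let $d\ge30m+10$. There is a nonsingular form $f\in\Q[x,y,z]$ of degree $2d$ with the following properties.
\begin{enumerate}
\item[(a)] $f$ is a sum of three squares of forms in $K[x,y,z]$.
\item[(b)] For a number field $L$, the form $f$ is $L$-SOS if and only if $K$ embeds in a totally real extension of $L$.
\end{enumerate}
In particular, if $K$ is not totally real, then $f$ is not a sum of any number of squares in $\Q[x,y,z]$.
\end{theorem}

\begin{proof}
Let $f$ be given by \eqref{eq:f}, with $s$ as in Lemma \ref{lem:s}.

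(a) By the definition of $M$ we have $w(q)=qp$ for a section $p$ of $\cH(d)$ defined over $K$. For any $\sigma$ this reads $p_\sigma=q_\sigma^{-1}wq_\sigma$ in terms of matrices. So $p$ has reduced trace $0$ and reduced norm $f$. That is, $p=p_1\qi+p_2\qj+p_3\qk$ with forms $p_i$ over $K$, and $f=p_1^2+p_2^2+p_3^2$.

(b) The condition is sufficient by (a) and Theorem \ref{thm:hillar}. If $L$ is not real, every finite extension of $L$ is totally real over $L$, and there is nothing more to prove. So let $L\subset\R$ and suppose that $f$ is $L$-SOS.

\emph{Step 1: the decomposition comes from $M$.} Apply Proposition \ref{prop:matrix} to $\Phi_{ij}=\langle s_i,s_j\rangle$. We obtain sections $\lambda_\nu$ of $\cF^*$, defined over $L$, with $\sum\lambda_\nu^2=\det\circ\, s$ as quadratic forms on $\cF$. The cokernel of $s^*\colon M^*\to\cF^*$ is a line bundle on $D$.

Let $P$ be a real point of $D$. The kernel of $s|_P$ is spanned by a real vector $t$, and $\sum\lambda_\nu(t)^2=0$. So every $\lambda_\nu|_P$ kills this kernel and hence lies in the image of $s^*|_P$. In other words, the class of $\lambda_\nu$ in $\coker s^*$ vanishes at $P$. The curve $D$ is nonsingular and has a real point, so it is irreducible and has infinitely many real points. The class of $\lambda_\nu$ is therefore zero. Thus $\lambda_\nu=\mu_\nu\circ s$ with $\mu_\nu\in H^0(M^*)\otimes L$. As $s$ is generically invertible,
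\begin{equation}\label{eq:mu}
\sum_\nu\mu_\nu^2=\det\quad\text{as quadratic forms on }M.
\end{equation}

\emph{Step 2: the non-real embeddings give no poles.} Say that a section of $M^*$ has a \emph{pole along $C_\sigma$} if its image in $H^0(\cN_\sigma)$ is nonzero. We claim that, for any real sections $\mu_\nu$ satisfying \eqref{eq:mu} and any non-real $\sigma$, no $\mu_\nu$ has a pole along $C_\sigma$.

Let $P$ be a real point of $C_\sigma$. The kernel of $M|_P\to W|_P$ is spanned by real vectors, and $\det$ vanishes on it. By \eqref{eq:mu}, so does each $\mu_\nu$. Hence $\mu_\nu|_P$ lies in the image of the dual map $W|_P\to M^*|_P$, and its class in $(M^*/W)|_P$ is zero. In particular the image of $\mu_\nu$ in $H^0(\cN_\sigma)$ vanishes at $P$. By Lemma \ref{lem:q}(c) there are at least $64$ such points $P$. By Lemma \ref{lem:M}(a), $\cN_\sigma$ has degree $54$ on the irreducible curve $C_\sigma$. So the image is zero, as claimed.

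\emph{Step 3: conjugates.} Return to the sections of Step 1. One of them, say $\mu_1$, is nonzero. Since $H^0(W)=0$, it has a pole along some $C_\sigma$. Let $L'=L\,\sigma(K)\subset\bar\Q$. Take any embedding of $L'$ that is real on $L$, and extend it to $\gamma\in\Gamma$. The sections $\gamma\mu_\nu$ are real and satisfy \eqref{eq:mu}, and $\gamma\mu_1$ has a pole along $C_{\gamma\sigma}$. By Step 2, $\gamma\sigma$ is real. Hence $\gamma(L')\subset\R$. This shows that $L'/L$ is totally real, and $K$ embeds in $L'$.
\end{proof}

Together with Hillar's theorem this gives the counterpart of Theorem \ref{thm:two} for more than two squares.

\begin{coro}
Let $K$ be a number field and $r\ge3$. Every rational polynomial that is a sum of $r$ squares over $K$ is $\Q$-SOS if and only if $K$ is totally real.
\end{coro}

\begin{coro}
Suppose that $K$ has exactly one real embedding, for instance $K=\Q(\sqrt[m]{2})$ with $m$ odd. The form $f$ of Theorem \ref{thm:three} is a sum of squares over a real number field $L$ if and only if $K$ embeds in $L$.
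\end{coro}

\begin{proof}
Suppose that a compositum $LK$ is totally real over $L$, and fix a real embedding of $L$. Its extensions to $LK$ are all real, so they agree on $K$. Hence there is only one, and $LK=L$. The converse is clear.
\end{proof}

\begin{remark}
Being nonsingular, $f$ is irreducible over $\C$. If $K$ is real it is also strictly positive, since a real zero of a non-negative form is a singular point. For real $K$ neither the number of variables nor the number of squares can be lowered. Non-negative rational binary forms are $\Q$-SOS \cite{landau}, and a ternary form $p_1^2+p_2^2$ is singular at the common zeros of $p_1$ and $p_2$. For $n>3$, the form $f+x_4^{2d}+\dots+x_n^{2d}$ is nonsingular, is a sum of $n$ squares over $K$, and again satisfies (b).
\end{remark}

\section{The degree of the examples}\label{sec:degree}

In view of Theorem \ref{thm:three} one might expect that, for every real field that is not totally real, descent fails in all degrees and numbers of variables outside Hilbert's cases. We show that this is true for cubic fields and false in general.

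\subsection{Cubic fields}

\begin{theorem}\label{thm:cubic}
Consider rational forms of degree $2d$ in $n$ variables.
\begin{enumerate}
\item[(a)] In Hilbert's cases, a form that is a sum of squares over a number field of odd degree is $\Q$-SOS.
\item[(b)] In all other cases, and for every cubic field $K$ that is not totally real, there is a form that is a sum of three squares over $K$ and is not $\Q$-SOS.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $f=\sum g_\nu^2$ over a field $K$ of odd degree. Then $K$ is real, so $f$ is non-negative. Quadratic forms can be diagonalized over $\Q$, and binary forms are covered by \cite{landau}. Suppose then that $f$ is a ternary quartic that is not $\Q$-SOS. By \cite[Theorem 4.1]{scheiderer}, the curve $f=0$ consists of four lines in general position, on which $\Gamma$ acts as the symmetric or the alternating group.

None of the lines is real, so the complex conjugations act as double transpositions, and all three double transpositions occur. Let $\Gamma_0\subset\Gamma$ be the preimage of the Klein four-group. It is normal, so its orbits on $\Omega_K$ have a common size, which is odd. Fix $\sigma\in\Omega_K$. A complex conjugation $\kappa$ is an involution in $\Gamma_0$, so it fixes $\delta\sigma$ for some $\delta\in\Gamma_0$. Then $\delta^{-1}\kappa\delta$ fixes $\sigma$ and permutes the lines as $\kappa$ does. Hence each of the six intersection points of the lines is fixed by a complex conjugation that also fixes $\sigma$. The fixed field of a complex conjugation can be ordered, so the conics $\sigma(g_\nu)$ vanish at all six points. They have three zeros on each line and are therefore zero, a contradiction.

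(b) It suffices to treat $(n,2d)=(3,6)$ and $(4,4)$. Indeed, we can add unused variables, and if $x_1^2f$ is $\Q$-SOS then $x_1$ divides all the summands, so $f$ is $\Q$-SOS.

Let $\sigma_1$ be the real embedding of $K$, let $\sigma_2,\sigma_3$ be the others, and let $K'$ be the Galois closure, whose group is $S_3$. Write $\cdot$ for the standard bilinear product, $|u|^2=u\cdot u$, and $X=(x,y,z)$. For $\alpha\in K$ put
\[
a_i=(\sigma_i(\alpha),1,0),\quad \theta_i=|a_i|^2,\quad l_i=a_i\cdot X,\quad u_i=a_i\times X,
\]
\[
g_{ij}=u_i\cdot u_j=(a_i\cdot a_j)|X|^2-l_il_j.
\]
We choose $\alpha$ so that $\theta_2\theta_3$ is not a square in $K'$. To do so, take a prime number congruent to $1$ modulo $4$ that splits completely in $K'$. By the Chinese remainder theorem we can make $\alpha^2+1$ have valuations $1,0,0$ at the three primes of $K$ above it. Then $\theta_2\theta_3$ has valuation $1$ at some prime of $K'$.

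\emph{The sextic.} The form $f=g_{11}g_{22}g_{33}$ is rational. The vector
\[
p=g_{13}u_2+g_{12}u_3-g_{23}u_1
\]
is symmetric in the indices $2$ and $3$, so its entries are cubic forms over $\sigma_1(K)$. The $u_i$ are all orthogonal to $X$, so $\det(g_{ij})=0$. Therefore
\[
|p|^2=g_{11}g_{23}^2+g_{22}g_{13}^2+g_{33}g_{12}^2-2g_{12}g_{13}g_{23}=f-\det(g_{ij})=f,
\]
and $f$ is a sum of three squares over $K$.

To see that $f$ is not $\Q$-SOS we argue as in \cite{scheiderer, capco}. The quadratic form $g_{ii}=\theta_i|X|^2-l_i^2$ has $a_i$ in its radical, and on $a_i^\perp$ its determinant is $\theta_i$ up to a square. So it defines two distinct lines $\Lambda_i^\pm$, which $\Gal(\bar\Q/K')$ permutes as it permutes $\pm\sqrt{-\theta_i}$. They are tangent to the conic $|X|^2=0$. The three characters of $\Gal(\bar\Q/K')$ obtained in this way are conjugate under $S_3$, and they are distinct by the choice of $\alpha$. So they are nontrivial and any two are independent. It follows that the six lines are distinct and that $\Gamma$ is transitive on the points $\Lambda_i^\pm\cap\Lambda_j^\pm$, $i\ne j$, where the two signs are independent. No three tangents of a nonsingular conic are concurrent, so each line contains four of these points.

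One of the points is real, namely the intersection of $\Lambda_2^+$ with its complex conjugate. A cubic in a rational SOS decomposition of $f$ would vanish there, hence at all twelve points, and hence on all six lines. This is impossible.

\emph{The quartic.} We have $p=w_0\times X$ with $w_0=g_{13}a_2+g_{12}a_3-g_{23}a_1$. The formula for $g_{ij}$ gives $w_0\cdot X=l\,|X|^2-l_1l_2l_3$, with a linear form $l$ over $\sigma_1(K)$. Put $w=w_0-lX$, a vector of quadratic forms over $\sigma_1(K)$. Then
\[
w\cdot X=-l_1l_2l_3,\qquad |X|^2|w|^2-(w\cdot X)^2=|w\times X|^2=f,
\]
so $w\cdot X$ and $|w|^2$ are rational. Thus
\[
F=|tX+w|^2=|X|^2t^2+2(w\cdot X)\,t+|w|^2
\]
is a rational quartic in $x,y,z,t$ and a sum of three squares over $K$. A rational SOS decomposition of $F$ would have the shape $F=\sum(b_\nu t+c_\nu)^2$ with $b_\nu,c_\nu\in\Q[x,y,z]$. Lagrange's identity would then give $f=\sum_{\mu<\nu}(b_\mu c_\nu-b_\nu c_\mu)^2$, which we have excluded.
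\end{proof}

\begin{example}
Let $\alpha=\sqrt[3]{2}$. The prime $5$ is unramified in $K'$ and is the product of two primes of $K$, one of which is generated by $\theta_1=1+\alpha^2$. The number $\theta_2\theta_3=5/\theta_1$ has valuation $1$ at the other, so it is not a square in $K'$. Hence
\[
f=(x^2+z^2)^3+4(y^2+z^2)^3+12xy(x^2+z^2)(y^2+z^2)-16x^3y^3
\]
is not $\Q$-SOS. Over $\Q(\alpha)$ we have $f=(zg)^2+(zh)^2+(xg-yh)^2$, where
\begin{align*}
g&=(x^2+z^2)-2\alpha xy-2\alpha^2(y^2+z^2),\\
h&=2(y^2+z^2)-2\alpha(x^2+z^2)-2\alpha^2xy.
\end{align*}
This sextic is the norm of a linear form, like the examples of \cite{scheiderer}. The new point is its decomposition over a cubic field.
\end{example}

\subsection{Fields of large prime degree}

\begin{theorem}\label{thm:lower}
Let $K$ be a number field of odd prime degree $m$. Let $f$ be a rational form of degree $2d$ in $n$ variables that is $K$-SOS and not $\Q$-SOS.
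\begin{enumerate}
\item[(a)] $m$ is bounded by a constant depending only on $n$ and $d$.
\item[(b)] If $f$ is a nonsingular ternary form and a sum of three squares over $K$, then $m\le4d^2-6d+5$. In particular $2d>\sqrt m$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Embed $K$ in $\R$ and write $f=\sum g_\nu^2$ over $K$. Let $V$ be the smallest space of rational forms of degree $d$ such that $V\otimes K$ contains all $g_\nu$. Let $\mathcal L$ be the affine space of real Gram matrices of $f$ with respect to a basis of $V$. Let $U\subset V\otimes\R$ be the range of a positive semidefinite matrix of maximal rank in $\mathcal L$. By convexity, $U$ contains the range of every positive semidefinite matrix in $\mathcal L$. In particular it contains all $g_\nu$.

The matrix of the orthogonal projection onto $U$ is the unique solution of a first order formula over $\R$. The parameters of this formula are rational, and its shape depends only on $n$, $d$ and $\dim V$. By quantifier elimination, the entries of the matrix are algebraic numbers of bounded degree. So $U\otimes\C$ is defined over a Galois number field $L$ of degree at most some constant $B(n,d)$.

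If $m>B(n,d)$, then $K\cap L=\Q$, and $\Gal(\bar\Q/K)$ maps onto $\Gal(L/\Q)$. The $g_\nu$ then lie in every conjugate of $U\otimes\C$. The intersection of these conjugates is defined over $\Q$, so $U=V\otimes\R$ by the minimality of $V$. Thus $\mathcal L$ contains a positive definite matrix. Rational points are dense in $\mathcal L$, so it contains a rational one, and $f$ is $\Q$-SOS, a contradiction.

(b) Let $\pi\colon S\to\PP^2$ be the double cover $t^2=-f$. It is a smooth simply connected surface with Euler number $4+(2d-1)(2d-2)$. So $\Pic(S_{\bar\Q})$ is a free abelian group of rank at most $b_2(S)=4d^2-6d+4$.

Write $f=p_1^2+p_2^2+p_3^2$ over $K$, with Gram matrix $Q$, and put $p=p_1\qi+p_2\qj+p_3\qk$. For $\sigma\in\Omega_K$, the $2\times2$ matrix $p_\sigma$ satisfies $p_\sigma^2=-f$. Letting $t$ act by $p_\sigma$, we obtain a sheaf $\cT_\sigma$ on $S_{\bar\Q}$ with $\pi_*\cT_\sigma=\cO^2$. It is Cohen--Macaulay of rank one on a smooth surface, hence a line bundle. The isomorphism $\HH\otimes\bar\Q\cong M_2(\bar\Q)$ is unique up to conjugation, so the map $\Omega_K\to\Pic(S_{\bar\Q})$, $\sigma\mapsto\cT_\sigma$, commutes with $\Gamma$.

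If $\cT_\sigma\cong\cT_\tau$, then $p_\sigma$ and $p_\tau$ are conjugate by a constant matrix. The two triples of forms then differ by an orthogonal transformation, and $\sigma(Q)=\tau(Q)$. The matrix $Q$ is positive semidefinite in a real embedding, so it is not rational. Hence the $\cT_\sigma$ are not all isomorphic. As $m$ is prime, they form an orbit of exactly $m$ classes. By Cauchy's theorem, the lattice they generate has an automorphism of order $m$, so its rank is at least $m-1$. This gives $m-1\le4d^2-6d+4$.
\end{proof}

\end{document}
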